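\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wh}{\widehat}

\title[Image nonconcordance via bordism]
{Image nonconcordance of \(\pi_1\)-injective surfaces via bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

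\begin{document}

\begin{abstract}
We give a short proof of Niu's theorem that, in each genus \(g\ge2\), some
closed aspherical mapping torus contains infinitely many homotopic
\(\pi_1\)-injective surfaces with pairwise nonconcordant images. The images
stay nonconcordant after any number of \(S^2\times S^2\)-stabilizations, the
first of which gives them a common framed dual sphere. The proof treats the
mod-two count of double circles as a bordism invariant in the cover
corresponding to the surface group. That cover has no third homology, before
or after stabilization, so the count has no indeterminacy. The surfaces are
obtained by a crossing change along a M\"obius band.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In a simply connected four-manifold, connected oriented surfaces of the same
genus and homology class are concordant \cite{Sun}. In general there is an
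obstruction for homotopic spheres, due to Freedman--Quinn \cite{FQ} and indexed
by the elements of order two in the fundamental group. For homotopic spheres
with a common dual, Gabai proved isotopy when there are no such elements
\cite{Gabai}, and Schneiderman--Teichner showed that the Freedman--Quinn
invariant is the only obstruction \cite{ST}. Klug--Miller extended the
invariant to surfaces whose fundamental group maps trivially \cite{KM}. Niu
discovered that for \(\pi_1\)-injective surfaces an obstruction of this kind
can be nonzero even in a torsion-free group \cite{Niu}. This paper gives a
shorter proof of that result.

We work in the smooth category and write \(\Sigma\) for the closed oriented
surface of genus \(g\ge2\). Embeddings \(F,F':\Sigma\hookrightarrow X\) are
\emph{image-concordant} if some embedding
\(\Sigma\times I\hookrightarrow X\times I\), a product near its ends, joins
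\(F\) to \(F'\circ\phi\) for a diffeomorphism \(\phi\) of \(\Sigma\). No
condition is placed on \(\phi\). Niu's groups \(Q^D_\rho\) and classes
\(FQ^D_\rho\) are recalled in Section~\ref{sec:marked}.

\begin{maintheorem}[Niu \cite{Niu}]
Let \(g\ge2\). There are a closed orientable aspherical graph manifold \(N\)
and a Dehn twist \(\tau\) along a nonseparating JSJ torus of \(N\) whose
mapping torus \(Y\) has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(Y\) is closed and aspherical, and \(\pi_1Y\) is torsion-free. There are
mutually homotopic \(\pi_1\)-injective embeddings
\(F_n^Y:\Sigma\hookrightarrow Y\), \(n\ge0\), no two of which are
image-concordant. They have the same image subgroup \(H\le\pi_1Y\), which is
proper and not normal.
\item In \(X=Y\#(S^2\times S^2)\), the surfaces
\(F_n=F_n^Y\#(S^2\times\pt)\) are mutually homotopic and \(\pi_1\)-injective
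with image \(H\). They share a framed embedded dual sphere, each map
\(\pi_1(X\setminus\nu F_n)\to\pi_1X\) is an isomorphism, and no two of them are
image-concordant.
\item The conclusions of \textup{(ii)} hold in \(X\#k(S^2\times S^2)\) for all
\(k\ge0\), when the sums avoid the surfaces, the homotopies constructed between
them, the markings and the dual sphere.
\item There are \(t_n\in\pi_1X\), \(n\ge1\), with \(t_n^2\in H\), whose double
cosets \(D_n=Ht_nH\) are distinct, nontrivial and self-dual. For all
\(i,n\ge1\),
\[
 Q^{D_i}_\rho(X,F_0)=\Ftwo\langle u_{D_i}\rangle,
 \qquad
 FQ^{D_i}_\rho(F_0,F_n)=\delta_{in}\,u_{D_i}.
\]
\end{enumerate}
\end{maintheorem}

The obstruction counts, modulo two, the circles of ordered double points of a
homotopy that carry a given label in \(H\backslash\pi_1X/H\). The difficulty is
to compare this count with that of a hypothetical concordance. In \cite{Niu}
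the two are compared up to homotopy. This calls for a theory of local
\(\pi_3\)-insertions, obstruction theory with twisted \(\pi_2\)-coefficients for
loops in a mapping space, and the Dehn--Nielsen--Baer theorem to remove
\(\phi\).

We compare them up to bordism in the cover \(\wh X\) corresponding to \(H\).
Homotopies and concordances glue to a map of a closed three-manifold into
\(\wh X\times S^1\). Since \(H_3(\wh X)=0\), this map is bordant to the product
of a surface with \(S^1\), and for such a product the circles come in pairs.
This one argument (Proposition~\ref{prop:closed}) replaces the three steps just
listed. The examples also become shorter. A single crossing change replaces the
finger-and-Whitney movie. Our graph manifold is a fibre sum, so its group maps
to an amalgam in which \(\pi_1\)-injectivity and the distinctness of the labels
can be read off. A covering argument replaces Heil's theorem on normalizers. No
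result of \cite{Niu} is used.

Several ideas do come from \cite{Niu}: the labelled count and its invariance
under homotopy, the use of M\"obius bands to produce self-dual labels, the
separation of labels in a dihedral-type quotient, and the use of \(\tau\) to
control the normalizer. For spheres, counts of double circles appear in
\cite{FQ,ST,KM}, and Schneiderman--Teichner note that the
\(\pi_3\)-indeterminacy factors through the third homology of the universal
cover \cite[\S4]{ST}. That observation is the closest precedent we know for
Proposition~\ref{prop:closed}. Measuring an indeterminacy by closed-up
homotopies is familiar from generalized linking numbers \cite{Sch,CR}, and our
crossing change is modelled on the spun Hopf links of \cite{CKSS}. Qiao uses
double-coset labels to classify surfaces in five-manifolds \cite{Qiao}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:count} proves bordism invariance and shows that the
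indeterminacy vanishes. Section~\ref{sec:crossing} describes the crossing
change, and Section~\ref{sec:image} passes to image concordance.
Section~\ref{sec:examples} builds the examples and proves the Main Theorem.
Section~\ref{sec:further} contains a remark and a question.

\section{The obstruction as a bordism invariant}\label{sec:count}

\subsection{Labels and double loci}

In Sections~\ref{sec:count}--\ref{sec:image}, \(X\) is any closed connected
oriented four-manifold, \(H\) is a subgroup of \(\pi=\pi_1(X,x_0)\), and
\(p:(\wh X,\wh x_0)\to(X,x_0)\) is the corresponding cover. Homology has
integer coefficients unless stated otherwise.

Given \(\wh x,\wh y\in\wh X\) with \(p(\wh x)=p(\wh y)\), choose paths
\(\alpha,\beta\) from \(\wh x_0\) to these points. Their \emph{label} is
\[
 \ell(\wh x,\wh y)=H\,[p\alpha\cdot\overline{p\beta}]\,H\in H\backslash\pi/H .
\]
Other paths change the bracket by left and right factors in \(H\), so the label
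is well defined. It is locally constant on the space of such pairs, it is
inverted when the points are exchanged, and \(\ell(\wh x,\wh x)=H\). Fix a
double coset \(D\) that is \emph{nontrivial} and \emph{self-dual}, meaning that
\(D\ne H\) and \(D=D^{-1}\).

\begin{definition}\label{def:count}
Let \(\wh A:M\to\wh X\times J\) be a map of manifolds with \(M\) compact, and
put \(A=(p\times\id)\wh A\). Define
\[
 P_D(\wh A)=\{(m,m')\in M\times M: A(m)=A(m'),\
 \ell(\wh A(m),\wh A(m'))=D\},
\]
where the label is that of the \(\wh X\)-coordinates. This set is compact and
misses the diagonal, and \(\iota(m,m')=(m',m)\) is a free involution of it.
Call \(\wh A\) \emph{generic} if the images of \(dA_m\) and \(dA_{m'}\) span
the tangent space for every \((m,m')\in P_D(\wh A)\).

When \(\dim M=3\) and \(J\) is \(I\) or \(S^1\), we also require of a generic
map that no such \(m\) lie in \(\partial M\). Then \(P_D(\wh A)\) is a closed
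one-manifold, and \(n_D(\wh A)\in\Ftwo\) denotes its number of components
modulo two.
\end{definition}

\subsection{Closed three-manifolds}

\begin{lemma}\label{lem:bordism}
Bordant generic maps \(\wh A_0,\wh A_1\) of closed three-manifolds into
\(\wh X\times S^1\) satisfy \(n_D(\wh A_0)=n_D(\wh A_1)\).
\end{lemma}

\begin{proof}
Adding a height function to the bordism gives a map
\(\wh B:W^4\to\wh X\times S^1\times I\) that equals \(\wh A_i\times\id\) over a
neighbourhood of each \(i\in\partial I\). Pairs labelled \(D\) stay away from
the diagonal, so by transversality a small perturbation, fixed near the ends,
makes \(\wh B\) generic. Then \(P=P_D(\wh B)\) is a compact surface with
boundary \(P_D(\wh A_0)\sqcup P_D(\wh A_1)\).

Let \(\kappa\in H^1(P/\iota;\Ftwo)\) classify the double cover
\(P\to P/\iota\). A boundary circle of \(P/\iota\) is covered by one circle if
\(\kappa\) is nonzero on it, and by two otherwise. Hence the number of circles
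in \(\partial P\) is congruent modulo two to
\(\langle\kappa,[\partial(P/\iota)]\rangle=0\).
\end{proof}

We use the classical fact that, for a CW complex \(Z\) and \(k\le3\), the map
\(\Omega_k^{SO}(Z)\to H_k(Z)\) from oriented bordism to homology is an
isomorphism. It follows from
\(\Omega^{SO}_1=\Omega^{SO}_2=\Omega^{SO}_3=0\) and the bordism spectral
sequence \cite{CF}.

\begin{proposition}\label{prop:closed}
If \(H_3(\wh X)=0\), then \(n_D(\wh A)=0\) for every generic map
\(\wh A:M\to\wh X\times S^1\) of a closed oriented three-manifold.
\end{proposition}

\begin{proof}
By the K\"unneth formula, \(\wh A_*[M]=h\times[S^1]\) for some
\(h\in H_2(\wh X)\). Represent \(h\) by a map \(f\) of a closed oriented
surface, perturbed so that \(pf\) is a self-transverse immersion. Then
\(f\times\id_{S^1}\) is generic. It is homologous, and therefore bordant, to
\(\wh A\). The finite set \(P_D(f)\) has a free involution, so
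\(P_D(f\times\id_{S^1})\cong P_D(f)\times S^1\) has an even number of
components. Apply Lemma~\ref{lem:bordism}.
\end{proof}

\begin{lemma}\label{lem:H3}
Suppose that \(X=Y\#k(S^2\times S^2)\) with \(Y\) aspherical and \(k\ge0\), and
that \(H\cong\pi_1\Sigma\). Then \(H_3(\wh X)=0\).
\end{lemma}

\begin{proof}
The \(H\)-cover \(\wh Y\) of \(Y\) is a \(K(H,1)\), so
\(H_3(\wh Y)=H_3(\Sigma)=0\). The manifold \(\wh X\) is obtained from it by
replacing a disjoint union \(L_0\) of balls by a disjoint union \(L\) of
punctured copies of \(S^2\times S^2\). We have \(H_3(L)=0\), and excision gives
\(H_3(\wh X,L)\cong H_3(\wh Y,L_0)\cong H_3(\wh Y)=0\). The claim follows from
the exact sequence of \((\wh X,L)\).
\end{proof}

\subsection{The marked obstruction}\label{sec:marked}

We now recall the definitions of \cite[\S2]{Niu}. Fix a point \(*\in\Sigma\)
and an isomorphism \(\rho:\pi_1(\Sigma,*)\to H\). A \emph{marked surface} is an
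embedding \(F:\Sigma\hookrightarrow X\) with a path from \(x_0\) to \(F(*)\)
along which \(F\) induces \(\rho\). Lifting the path from \(\wh x_0\) selects a
lift \(\wh F:\Sigma\to\wh X\).

A \emph{track} from \(F\) to \(F'\) is a map \(A:\Sigma\times I\to X\times I\)
that sends interior to interior and equals \(F\times\id\) and \(F'\times\id\)
near the two ends. A concordance is an embedded track. A track between marked
surfaces is \emph{marked} if it has a lift \(\wh A\) running from \(\wh F\) to
\(\wh F'\).

Let \(F_0\) be a marked surface. The group \(Q^D_\rho(X,F_0)\) is the quotient
of the line \(\Ftwo\langle u_D\rangle\) by the values \(n_D(\wh A)u_D\) of two
kinds of generic maps:
\begin{enumerate}[label=(\alph*)]
\item \emph{local insertions}, which are certain maps of a three-ball into
\(\wh X\times I\) that are constant near the boundary;
\item \emph{loop-tracks}, which are the maps
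\(\Sigma\times S^1\to\wh X\times S^1\) traced by the selected lifts of a loop
of marked maps in the component of \(F_0\).
\end{enumerate}
Local insertions are subject in \cite{Niu} to further general-position
conditions, which we will not need. For a generic marked track \(A\) from
\(F_0\) to \(F\), the element \(FQ^D_\rho(F_0,F)\in Q^D_\rho(X,F_0)\) is the
class of \(n_D(\wh A)u_D\).

\begin{corollary}\label{cor:Q}
If \(H_3(\wh X)=0\), then \(Q^D_\rho(X,F_0)=\Ftwo\langle u_D\rangle\), and
\(FQ^D_\rho(F_0,F)\) does not depend on the track.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:closed} applies directly to loop-tracks. For a local
insertion, regard \(I\) as an arc in \(S^1\) and extend the map by a constant
to \(S^3\). No boundary point of the ball belongs to a pair labelled \(D\), so
this does not change \(P_D\), and the proposition applies again. Finally, given
two generic marked tracks from \(F_0\) to \(F\), place the first over one half
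of \(S^1\) and the reverse of the second over the other half. Their lifts glue
to a generic map \(\Sigma\times S^1\to\wh X\times S^1\). Its count is the sum
of their counts, and is zero.
\end{proof}

\section{Crossing changes along M\"obius bands}\label{sec:crossing}

This section produces a track with exactly one circle of double points. The
model is
\[
 U=\bigl((-2,2)\times(-1,1)\times(-1,1)\times\R\bigr)\big/
 \bigl((x,y,z,\theta)\sim(-x,-y,z,\theta+1)\bigr).
\]
It contains the annulus \(\{x=\pm1,\ z=0\}\), parametrized by
\((y,\theta)\mapsto[1,y,0,\theta]\) with \(\theta\in\R/2\Z\). The core
\(c=\{y=0\}\) of this annulus bounds the M\"obius band
\(\{|x|\le1,\ y=z=0\}\). Let \(\omega\) be the straight arc from
\([1,0,0,0]\) to \([-1,0,0,0]=[1,0,0,1]\). Let \(t\) be the loop that follows
\(\omega\) and then the half \(1\le\theta\le2\) of \(c\). It generates
\(\pi_1U\cong\Z\), and \(t^2=c\).

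\begin{definition}
A \emph{band neighbourhood} for a marked surface \(F_0\) is an open copy of
\(U\) in \(X\) that misses \(F_0(*)\) and meets \(F_0(\Sigma)\) exactly in the
annulus. We base \(t\) and \(c\) by the marking path followed by a path in the
surface. Thus \(t\in\pi\) and \(t^2=c\in H\).
\end{definition}

Since \(t^{-1}=tc^{-1}\), the double coset \(HtH\) is self-dual.

\begin{lemma}\label{lem:crossing}
Given a band neighbourhood for \(F_0\), there is a homotopy supported in it
from \(F_0\) to a marked surface \(F\), whose track \(A\) is marked and has the
following property. For every nontrivial self-dual \(D\), the map \(\wh A\) is
generic, and \(n_D(\wh A)=1\) if and only if \(D=HtH\).
\end{lemma}

\begin{proof}
Choose an even, compactly supported function \(b:(-1,1)\to[0,1]\) with
\(b(0)=1\). Choose a nondecreasing function \(\lambda:I\to I\) that equals
\(0\) near \(0\), the identity near \(\frac12\), and \(1\) near \(1\). At time
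\(s\), map the annulus by
\[
 (y,\theta)\longmapsto
 \bigl[\,1-2\lambda(s)b(y),\ y,\ \lambda(s)\,y\,b(y),\ \theta\,\bigr],
\]
and keep the rest of \(\Sigma\) fixed. The point \(*\) does not move.

In the universal cover of \(U\), the track consists of the two graphs
\[
 (x,z)=\pm\bigl(1-2\lambda(s)b(y),\ \lambda(s)\,y\,b(y)\bigr)
\]
over the coordinates \((y,\theta,s)\). They meet where the right side vanishes,
which is exactly at \(y=0\), \(s=\frac12\). There its derivative with respect
to \((s,y)\) is \(\pm\operatorname{diag}(-2,\frac12)\), so they meet
transversely. Hence the final map \(F\) is an embedding, marked by the same
path as \(F_0\), and the ordered double points of \(A\) form the single circle
\[
 \bigl\{\bigl((0,\theta,\tfrac12),(0,\theta+1,\tfrac12)\bigr):
 \theta\in\R/2\Z\bigr\}.
\]
The source path \((0,\theta,\frac12)\), \(0\le\theta\le1\), joins the two
points of one such pair. Its image is the core of the M\"obius band. The label
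of the circle is therefore \(Ht^{-1}H=HtH\).
\end{proof}

\section{Unique lifts and image nonconcordance}\label{sec:image}

An image concordance need not respect parametrizations or markings. The first
causes no trouble, because Proposition~\ref{prop:closed} allows any closed
oriented three-manifold. For the second we use the condition
\begin{equation}\label{eq:rigid}
 \gamma\in\pi\ \text{ and }\ \gamma H\gamma^{-1}\subseteq H
 \quad\Longrightarrow\quad\gamma\in H .
\end{equation}
By the lifting criterion, the lifts of a marked surface to \(\wh X\) correspond
to the cosets \(H\gamma\) with \(\gamma H\gamma^{-1}\subseteq H\). So
\eqref{eq:rigid} says that a marked surface has only one lift.

\begin{theorem}\label{thm:image}
Assume \(H_3(\wh X)=0\) and \eqref{eq:rigid}. Let \(A\) and \(A'\) be generic
marked tracks from \(F_0\) to \(F\) and to \(F'\). If \(F\) and \(F'\) are
image-concordant, then \(n_D(\wh A)=n_D(\wh A')\).
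\end{theorem}

\begin{proof}
Let \(C\) be a concordance from \(F\) to \(F'\circ\phi\), and let \(\wh C\) be
its lift starting at \(\wh F\). Since \(F'\) has only one lift, \(\wh C\) ends
at \(\wh F'\circ\phi\). As \(\Sigma\) is a \(K(H,1)\), there is a map
\(r:\wh X\to\Sigma\) with \(r\wh F_0\simeq\id\). Then
\(\id\simeq r\wh F\simeq r\wh F'\phi\simeq\phi\), so \(\phi\) preserves
orientation.

Place \(\wh A\), \(\wh C\) and the reverse of \(\wh A'\) over three consecutive
arcs of \(S^1\), and glue their domains, using \(\phi\) at the top of \(C\).
This gives a generic map of a closed orientable three-manifold into
\(\wh X\times S^1\). The two points of a double point have the same
\(S^1\)-coordinate, and there are no double points at the junctions or in
\(C\). So the count of the glued map is \(n_D(\wh A)+n_D(\wh A')\). It vanishes
by Proposition~\ref{prop:closed}.
\end{proof}

\section{The closed examples}\label{sec:examples}

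It remains to find a surface in a suitable mapping torus that satisfies
\eqref{eq:rigid} and has band neighbourhoods with infinitely many labels.

\subsection{A fibre sum}

Write \(S^1=\R/\Z\) and \(T^2=\R^2/\Z^2\), and let
\[
 E=(T^2\times\R)/\bigl((\xi,\theta)\sim(-\xi,\theta+1)\bigr).
\]
Thus \(\pi_1E=\Z^2\rtimes\langle e\rangle\), where \(e\) is the circle
\(\xi=0\) and acts by \(-1\). Let \(\Delta\subset T^2\) be the closed disc of
radius \(\frac1{16}\) about \((\frac14,0)\). It is disjoint from \(-\Delta\),
so it sweeps out a solid torus \(V=\Delta\times\R/2\Z\) in \(E\), with core
\(e^2\).

Choose an annulus \(K=[-1,1]\times\R/2\Z\) in \(\Sigma\) whose core \(c\) is
nonseparating, and put \(R=\Sigma\setminus\Int K\). With
\(O=[-1,1]\times S^1\) we have \(K\times S^1=O\times\R/2\Z\), and
\(K\times\{0\}\) lies over the arc \(l=[-1,1]\times\{0\}\) of \(O\). Embed
\(\Delta\) in \(\Int O\setminus l\). This makes \(V\) a solid torus in
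\(\Sigma\times S^1\) as well, with core parallel to \(c\). Define
\[
 N^+=(\Sigma\times S^1)\cup_VE,
 \qquad
 N=\bigl((\Sigma\times S^1)\setminus\Int V\bigr)
   \cup_{\partial V}(E\setminus\Int V)\subset N^+ .
\]
We regard \(\Sigma=\Sigma\times\{0\}\) as a surface in \(N\); its complement is
connected. Take \(*\in\Int R\) as base point, put \(G=\pi_1N\), and let \(H\)
be the image of \(\pi_1\Sigma\). We will use two loops in \(N\): a circle
\(w=\pt\times S^1\) in \(R\times S^1\), and the circle
\(a=\{\xi_1=0,\ \theta=0\}\) in \(E\setminus V\).

The two tori \(\partial K\times S^1\) cut \(N\) into \(R\times S^1\) and a
piece \(N'\). Let \(S\) be the surface obtained from \(T^2\) by replacing each
of \(\pm\Delta\) with a copy of \(O\setminus\Int\Delta\). The map
\(\xi\mapsto-\xi\) extends to an involution \(j\) of \(S\) that exchanges these
copies, and
\begin{equation}\label{eq:Nprime}
 N'=(S\times\R)/\bigl((\xi,\theta)\sim(j\xi,\theta+1)\bigr).
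\end{equation}

\begin{lemma}\label{lem:N}
The manifold \(N\) is a closed orientable aspherical graph manifold, and the
tori \(\partial K\times S^1\) are nonseparating JSJ tori. The surface
\(\Sigma\) is \(\pi_1\)-injective. There are homomorphisms
\[
 \psi:G\to\Z,\qquad q:G\to\Z^2\rtimes\Z/2,
\]
both trivial on \(H\), such that \(\psi(w)=1\), \(q(a)\) is a nonzero element
of \(\Z^2\), and \(q(e)\notin\Z^2\).
\end{lemma}

\begin{proof}
As a union of two compact orientable manifolds along their connected boundary,
\(N\) is closed and orientable. We use the following standard fact
\cite[Chapter~1]{AFW}. Suppose a closed orientable three-manifold is glued
along tori from Seifert manifolds whose base orbifolds have negative Euler
characteristic, and the fibres on the two sides of each torus are not isotopic
in that torus. Then the manifold is aspherical, and these tori are its JSJ
tori.

Here \(R\times S^1\) fibres over \(R\), and \(\chi(R)=2-2g<0\). The
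\(\theta\)-circles fibre \(N'\) over \(S/j\), an annulus with four cone points
of order two. On each torus the two fibres meet once, so the fact applies.
Neither torus separates, since the two connected pieces remain joined along the
other.

By van Kampen's theorem,
\[
 \pi_1N^+=(\pi_1\Sigma\times\langle w\rangle)
 *_{c=e^2}(\Z^2\rtimes\langle e\rangle).
\]
Both \(c\) and \(e^2\) have infinite order, so the factors inject. Thus
\(\pi_1\Sigma\) injects into \(\pi_1N^+\), and hence into \(G\). On the
amalgam, let \(\psi\) send \(w\) to \(1\) and kill \(\pi_1\Sigma\) and the
second factor. Let \(q\) kill the first factor and reduce the second modulo its
central subgroup \(\langle e^2\rangle\). Both respect \(c=e^2\). Compose them
with \(G\to\pi_1N^+\).
\end{proof}

\begin{remark}
This is not the manifold of \cite[\S5.3]{Niu}, where the gluing data appear to
need a correction. In the notation of that paper, the relations
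\(tat^{-1}=a^{-1}\), \(u=w\) and \(vuv^{-1}=a^{-1}w^{-1}\) force \(4[u]=0\) in
homology, although \(u\) should have intersection number \(\pm1\) with the
surface. The Main Theorem asserts only that some such manifold exists.
\end{remark}

\subsection{The mapping torus}

Let \(c'\) be one boundary circle of \(R\), and put \(T=c'\times S^1\). Choose
a collar of \(c'\) in \(R\) that misses \(*\). Let \(\eta:R\to S^1\) be a
function of the collar coordinate that winds once, and that is zero near \(c'\)
and outside the collar. The Dehn twist \(\tau\) along \(T\) is
\((m,\vartheta)\mapsto(m,\vartheta+\eta(m))\) on \(R\times S^1\) and the
identity on \(N'\). With a suitable coorientation of \(T\),
\begin{equation}\label{eq:twist}
 \tau_*^k[v]=[v]+k\,(v\cdot T)\,[w]\in H_1(N)
 \qquad\text{for every loop \(v\) and all \(k\in\Z\)}.
\end{equation}

The mapping torus \(Y\) of \(\tau\) is closed, orientable and aspherical. Its
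group \(\Gamma=G\rtimes_{\tau_*}\Z\) has a finite-dimensional classifying
space, and so is torsion-free. Let \(F_0^Y\) be the inclusion of \(\Sigma\) in
the middle fibre of a product region \(N\times(-1,1)\subset Y\). We mark it by
the constant path, which defines \(\rho\).

\begin{lemma}\label{lem:rigid}
If \(\gamma\in\Gamma\) and \(\gamma H\gamma^{-1}\subseteq H\), then
\(\gamma\in H\). In particular, the proper subgroup \(H\) is not normal.
\end{lemma}

\begin{proof}
Let \(k\) be the image of \(\gamma\) in \(\Gamma/G=\Z\). Conjugation by
\(\gamma\) acts on \(G\) as \(\tau_*^k\) followed by an inner automorphism.
Since \(c'\) does not separate \(\Sigma\), some \(v\in H\) has \(v\cdot T=1\).
By \eqref{eq:twist}, \(0=\psi(\gamma v\gamma^{-1})=k\). Thus \(\gamma\in G\).

Suppose \(\gamma\notin H\). Then \(\Sigma\) has two different lifts to the
\(H\)-cover \(\wh N\) of \(N\). Their images are disjoint, since \(\Sigma\) is
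connected and embedded. As \(\wh N\) is a \(K(H,1)\), we have
\(H_2(\wh N;\Ftwo)=\Ftwo\). So one of the two lifts, or their union, is
null-homologous modulo two, and therefore bounds a compact region in \(\wh N\).

The boundary of this region lies over \(\Sigma\), so the region contains a
whole component of the preimage of \(N\setminus\Sigma\). By compactness, that
component is a finite cover of \(N\setminus\Sigma\). Hence a positive power of
the loop \(a\subset N\setminus\Sigma\) lifts to a closed loop in \(\wh N\), and
so is conjugate into \(H\). This is impossible, because \(q\) kills \(H\) and
\(q(a)\) has infinite order.
\end{proof}

\subsection{Infinitely many labels}

\begin{lemma}\label{lem:bands}
There are band neighbourhoods \(U_n\subset N'\times(-1,1)\) for \(F_0^Y\),
\(n\ge1\), whose elements \(t_n\) define distinct nontrivial double cosets
\(D_n=Ht_nH\) in \(\Gamma\).
\end{lemma}

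\begin{proof}
In \eqref{eq:Nprime}, the annulus \(\Sigma\cap N'\) is swept out by the two
copies of \(l\) in \(S\). The segment
\([-\frac3{16},\frac3{16}]\times\{0\}\subset T^2\) joins \(-\Delta\) to
\(\Delta\). Prolong it symmetrically to a \(j\)-invariant embedded arc
\(\omega\subset S\) that ends transversely at the midpoints of the two copies
of \(l\) and otherwise misses them. A thin invariant neighbourhood of
\(\omega\) has coordinates \((x,y)\in(-2,2)\times(-1,1)\) in which \(j=-\id\),
the arc \(\omega\) is \([-1,1]\times\{0\}\), and the copies of \(l\) are
\(x=\pm1\). Together with \(\theta\) and the coordinate \(z\) of
\(N\times(-1,1)\), these define a band neighbourhood \(U\). Its element \(t\)
lies in \(G\) and is freely homotopic in \(N\) to \(e\).

Choose an odd map \(\beta:S^1\to S^1\) of degree one that vanishes outside
\([-\frac18,\frac18]\). The formula
\[
 \sigma(\xi_1,\xi_2)=(\xi_1,\xi_2+\beta(\xi_1))
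\]
defines a Dehn twist of \(S\) along \(a\) that commutes with \(j\). It induces
a diffeomorphism of \(N'\), which we extend by the identity to \(N\). Its
support is disjoint from that of \(\tau\), so it extends fibrewise to a
diffeomorphism \(\sigma\) of \(Y\). This fixes \(\Sigma\) pointwise. Hence
\(U_n=\sigma^n(U)\) is a band neighbourhood, with element
\(t_n=\sigma_*^n(t)\in G\).

The based loop \(t\) consists of \(\omega\) and of paths in \(\Sigma\), and
\(\omega\) crosses the twisting annulus once. So for all integers \(m,n\), the
element \(t_nt_m^{-1}\) is freely homotopic in \(N\) to
\(\sigma^n(\omega)\cdot\overline{\sigma^m(\omega)}\simeq a^{\pm(n-m)}\). By
Lemma~\ref{lem:N}, the elements \(q(t_n)\) are distinct and lie outside
\(\Z^2\). Each \(Ht_nH\) is contained in \(G\), and \(q\) is constant on it.
These double cosets are therefore distinct and different from \(H\).
\end{proof}

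\subsection{Proof of the Main Theorem}

Lemma~\ref{lem:N} and the construction of \(Y\) give the stated properties of
\(N\), \(\tau\) and \(Y\). By Lemma~\ref{lem:rigid}, \(H\) is proper and not
normal.

For \(n\ge1\), apply Lemma~\ref{lem:crossing} in \(U_n\). This gives a marked
surface \(F_n^Y\) and a marked track \(A_n\) from \(F_0^Y\) to \(F_n^Y\). Let
\(A_0\) be the product track. The surfaces are mutually homotopic and
\(\pi_1\)-injective with image \(H\). By Lemma~\ref{lem:bands},
\begin{equation}\label{eq:delta}
 n_{D_i}(\wh A_n)=\delta_{in}\qquad(i\ge1,\ n\ge0).
\end{equation}

Choose a small ball about a point of \(\Int R\subset\Sigma\) that misses \(*\)
and \(N'\times(-1,1)\). In it all the surfaces agree and all the homotopies are
stationary. Use it to form the connected sums of pairs
\[
 (X,F_n)=(Y,F_n^Y)\,\#\,(S^2\times S^2,\ S^2\times\pt).
\]
A sphere \(\pt\times S^2\) away from the sum has trivial normal bundle and
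meets every \(F_n\) transversely in one point, so it is a common framed dual.
By general position, \(\pi_1(X\setminus\nu F_n)\to\pi_1X\) is onto, and its
kernel is normally generated by a meridian. The meridian bounds the punctured
dual sphere, so this map is an isomorphism. The same argument applies after the
further stabilizations in (iii).

Let \(X'\) be \(Y\) or any of the manifolds \(X\#k(S^2\times S^2)\), \(k\ge0\).
Then \(\pi_1X'=\Gamma\). The tracks \(A_n\) carry over to \(X'\) with the same
markings, double points and labels, so \eqref{eq:delta} holds there. The
\(H\)-cover of \(X'\) has \(H_3=0\) by Lemma~\ref{lem:H3}, and
\eqref{eq:rigid} holds by Lemma~\ref{lem:rigid}. If \(0\le m<n\), then
\(n_{D_n}(\wh A_m)=0\) and \(n_{D_n}(\wh A_n)=1\). By
Theorem~\ref{thm:image}, the \(m\)th and \(n\)th surfaces are not
image-concordant in \(X'\). This completes (i)--(iii).

Finally, \(t_n^2=c\in H\), and the \(D_n\) are self-dual, distinct and
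nontrivial. Corollary~\ref{cor:Q} and \eqref{eq:delta} give the two formulas in
(iv). \qed

\section{Further remarks and a question}\label{sec:further}

\begin{remark}
Corollary~\ref{cor:Q} makes no assumption about torsion. With
Lemma~\ref{lem:H3}, it gives \(Q^D_\rho=\Ftwo\langle u_D\rangle\) for every
nontrivial self-dual \(D\) and every marked surface in a stabilized closed
oriented aspherical four-manifold. Moreover, the proof of Lemma~\ref{lem:H3}
works for any closed simply connected summands. So the surfaces of the Main
Theorem also remain pairwise not image-concordant after blow-ups away from the
tracks.
\end{remark}

\begin{question}
Let \(F_0\) be a marked surface with a framed dual sphere, and assume
\(H_3(\wh X)=0\) and \eqref{eq:rigid}. Which invariants, besides the counts
\(n_D\), are needed to classify the surfaces homotopic to \(F_0\) up to image
concordance?
\end{question}

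The proof of Lemma~\ref{lem:bordism} gives a bordism between double loci, of
which we have used only a parity. The homology classes of the double circles
are natural candidates.

\begin{thebibliography}{CKSS}

\bibitem[AFW]{AFW}
M.~Aschenbrenner, S.~Friedl and H.~Wilton,
\emph{3-manifold groups},
EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

\bibitem[CKSS]{CKSS}
J.~S.~Carter, S.~Kamada, M.~Saito and S.~Satoh,
\emph{A theorem of Sanderson on link bordisms in dimension 4},
Algebr. Geom. Topol. \textbf{1} (2001), 299--310.

\bibitem[CR]{CR}
V.~Chernov and Yu.~Rudyak,
\emph{Toward a general theory of linking invariants},
Geom. Topol. \textbf{9} (2005), 1881--1913.

\bibitem[CF]{CF}
P.~E.~Conner and E.~E.~Floyd,
\emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[FQ]{FQ}
M.~Freedman and F.~Quinn,
\emph{Topology of 4-manifolds}, Princeton University Press, 1990.

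\bibitem[Ga]{Gabai}
D.~Gabai,
\emph{The 4-dimensional light bulb theorem},
J. Amer. Math. Soc. \textbf{33} (2020), 609--652.

\bibitem[KM]{KM}
M.~Klug and M.~Miller,
\emph{Concordance of surfaces in 4-manifolds and the Freedman--Quinn
invariant}, J. Topol. \textbf{14} (2021), 560--586.

\bibitem[Niu]{Niu}
W.~Niu,
\emph{Image nonconcordance of positive-genus \(\pi_1\)-injective surfaces},
arXiv:2606.29122. Section numbers and comparisons refer to the June 2026 text.
The same record is also listed as \emph{Surface concordance in 4-manifolds and
isotopy in products with \(\R\)}; we have not seen a version with that title.

\bibitem[Qi]{Qiao}
R.~Qiao,
\emph{On the isotopy classes of embeddings of surfaces in 5-manifolds},
arXiv:2603.07785.

\bibitem[Sc]{Sch}
R.~Schneiderman,
\emph{Algebraic linking numbers of knots in 3-manifolds},
Algebr. Geom. Topol. \textbf{3} (2003), 921--968.

\bibitem[ST]{ST}
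R.~Schneiderman and P.~Teichner,
\emph{Homotopy versus isotopy: spheres with duals in 4-manifolds},
Duke Math. J. \textbf{171} (2022), 273--325.

\bibitem[Su]{Sun}
N.~Sunukjian,
\emph{Surfaces in 4-manifolds: concordance, isotopy, and surgery},
Int. Math. Res. Not. IMRN (2015), no.~17, 7950--7978.

\end{thebibliography}

\end{document}
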